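\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\title{\bf Layered Treewidth, Intersection Graphs, and Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Wood asked whether graphs with small separators are contained in blowups of bounded-treewidth graphs, where the blowup factor has the same order as the separator size. They listed four unsolved cases of particular interest. We settle three of them.

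Our main result is that every $n$-vertex graph with layered treewidth $k$ is contained in the $\lfloor 3\sqrt{kn}\rfloor$-blowup of a graph with treewidth at most $8$. The blowup factor is optimal up to a constant. We also give a positive answer for touching graphs of spheres, and more generally for low-density intersection graphs in any fixed dimension. For string graphs with $m$ edges the answer is negative: for each fixed treewidth $t$, the optimal blowup factor has order $m^{2^t/(2^{t+1}-1)}$.
\end{abstract}

\section{Introduction}

The \emph{$p$-blowup} of a graph $J$ is the strong product $J\boxtimes K_p$. That is, each vertex of $J$ becomes a clique of size $p$, and each edge becomes a complete bipartite graph.\footnote{Graphs are finite and simple. Section~\ref{SecPrelim} contains the remaining definitions.} A \emph{$(t,p)$-partition} of a graph $G$ is a partition of $V(G)$ into parts of size at most $p$ whose quotient has treewidth at most $t$. So $G$ has a $(t,p)$-partition exactly when it is contained in the $\lfloor p\rfloor$-blowup of a graph with treewidth at most $t$.

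A graph with a $(t,p)$-partition has treewidth less than $(t+1)p$, and hence has a balanced separator of size at most $(t+1)p$. Several classical separator theorems have been strengthened to this form. Illingworth, Scott, and Wood~\cite{ISW} proved that $n$-vertex $K_h$-minor-free graphs have $(h-2,O_h(\sqrt n))$-partitions, which extends the theorems of Lipton and Tarjan~\cite{LT} and of Alon, Seymour, and Thomas~\cite{AST}. Distel et al.~\cite{Distel} replaced $h-2$ by $4$. For arbitrary classes with small separators, Dvo\v{r}\'ak and Wood proved the following:

\begin{thm}[\cite{DW}]\label{DWthm}
Let $\beta\in(0,1)$, and let $\GG$ be a hereditary class whose $n$-vertex members have balanced separators of size $O(n^\beta)$. Then every $n$-vertex graph in $\GG$ has an $(O(\log\log n),O(n^\beta))$-partition and, for each fixed $\delta>0$, an $(O(1),O(n^{\beta+\delta}))$-partition.
\end{thm}

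They asked whether both losses can be avoided at once.

\begin{ques}[{\cite[Open Problem~6]{DW}}]\label{DWques}
In the setting of Theorem~\ref{DWthm}, does every $n$-vertex graph in $\GG$ have an $(O(1),O(n^\beta))$-partition?
\end{ques}

They answered this for several classes, and singled out four unsolved cases~\cite[Section~6.4]{DW}:
\begin{enumerate}[(a),itemsep=0pt]
\item graphs with bounded layered treewidth, which have $O(\sqrt n)$ separators;
\item touching graphs of spheres in $\RR^3$, which have $O(n^{2/3})$ separators;
\item string graphs with $m$ edges, which have $O(\sqrt m)$ separators; and
\item $k$-crossing-degenerate and $k$-gap-planar graphs, which have $O(\sqrt n)$ separators.
\end{enumerate}
We show that the answer is `yes' for (a) and (b), and `no' for (c). We do not resolve (d).

\subsection{Layered Treewidth}

A \emph{layering} of $G$ is an ordered partition $(L_1,\dots,L_h)$ of $V(G)$ in which every edge lies within one layer or joins two consecutive layers. The \emph{layered treewidth} of $G$ is the least $k$ for which $G$ has a layering and a tree-decomposition such that every bag has at most $k$ vertices in every layer. This parameter is due to Dujmovi\'c, Morin, and Wood~\cite{DMW} and to Shahrokhi~\cite{Shahrokhi}.

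Following Baker~\cite{Baker}, one can delete about $\sqrt n$ vertices from a layered graph so that each remaining component meets at most $\sqrt n$ layers. If $G$ is a subgraph of $H\boxtimes P$, where $H$ has bounded treewidth and $P$ is a path, then each such component lies in a blowup of $H$. This answers Question~\ref{DWques} for such graphs. The argument does not extend to layered treewidth: Bose, Dujmovi\'c, Javarsineh, Morin, and Wood~\cite{BDJMW} showed that graphs with layered treewidth $1$ can require $H$ to have arbitrarily large treewidth.

Our main result settles case (a), with a treewidth bound that does not depend on $k$.

\begin{thm}\label{MainLayered}
Every $n$-vertex graph with layered treewidth at most $k$ has an $(8,3\sqrt{kn})$-partition.
\end{thm}

The order $\sqrt{kn}$ is best possible, since the $k$-blowup of the $(s\times s)$-grid has $n=ks^2$ vertices, layered treewidth at most $2k$, and treewidth at least $ks=\sqrt{kn}$. As an application, $(g,k)$-planar graphs have layered treewidth $O((g+1)(k+1))$~\cite{DEW}, so they have $(8,O(\sqrt{(g+1)(k+1)n}))$-partitions.

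We obtain Theorem~\ref{MainLayered} from the following trade-off. Baker's technique deletes $O(kn/w)$ vertices to reach treewidth $O(w)$. We show that, for the same number of deletions, one can reach an $O(w)$-blowup of a graph with treewidth $7$.

\begin{thm}\label{TradeOff}
Let $G$ be an $n$-vertex graph with layered treewidth at most $k$, and let $w\geq1$ be real. Then there is a set $Z$ of at most $3kn/w$ vertices such that $G-Z$ has a $(7,3w)$-partition.
\end{thm}

Theorem~\ref{MainLayered} follows by taking $w=\sqrt{kn}$ and using $Z$ as one further part.

\subsection{Sphere Packings}

An \emph{object} is a compact connected subset of $\RR^d$ with more than one point. Diameters are measured in the $\ell_\infty$-norm. A finite family of objects has \emph{density} at most $\rho$ if, for every $s>0$, each closed axis-parallel cube of side $s$ meets at most $\rho$ objects of diameter at least $s$. Up to a factor depending on $d$, this is the notion studied by Har-Peled and Quanrud~\cite{HQ}. Intersection graphs of families with bounded density have $O(n^{1-1/d})$ separators~\cite{MTTV,SW,HQ}. We prove the corresponding partition theorem.

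\begin{thm}\label{MainDensity}
For $d\geq2$, the intersection graph of any $n$ objects in $\RR^d$ with density at most $\rho$ has a $(2d+1,\,2\cdot3^d\rho^{1/d}n^{1-1/d})$-partition.
\end{thm}

If a ball of diameter at least $s$ meets a cube of side $s$, then it contains a ball of diameter $s$ inside the concentric cube of side $3s$. Comparing volumes shows that balls with disjoint interiors have density bounded in terms of $d$. So touching graphs of $n$ spheres in $\RR^3$ have $(7,O(n^{2/3}))$-partitions, which settles case (b).

\subsection{String Graphs}

A \emph{string graph} is the intersection graph of a family of curves in the plane. Case (c) arises from the following theorem of Lee; see also the recent proof by Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak.

\begin{thm}[\cite{Lee,DRSW}]\label{StringSep}
Every string graph with $m\geq1$ edges has a balanced separator of size $O(\sqrt m)$.
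\end{thm}

We determine the optimal exponent of the blowup factor for every treewidth. For an integer $t\geq0$, let
$$\gamma_t:=\frac{2^t}{2^{t+1}-1}.$$

\begin{thm}\label{MainString}
There is a constant $C$ such that, for every integer $t\geq0$:
\begin{enumerate}[(i),itemsep=0pt]
\item every string graph with $m\geq1$ edges has a $(t,Cm^{\gamma_t})$-partition; and
\item for infinitely many $m$, there is an $m$-edge intersection graph of horizontal and vertical segments whose $(t,p)$-partitions all satisfy $p\geq m^{\gamma_t}/(2(t+2)^4)$.
\end{enumerate}
\end{thm}

Since $\gamma_t>\frac12$ for all $t$, case (c) has a negative answer. Part (i) adapts the proof of Theorem~\ref{DWthm}, and our contribution is the matching lower bound. The construction also shows that parts of size $O(\sqrt m)$ can require treewidth $(1-o(1))\log_2\log_2m$. This is tight, by (i) with $t=\lceil\log_2\log_2m\rceil$.

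\section{Preliminaries}\label{SecPrelim}

\subsection{Notation}

For integers $a\leq b$, write $[a,b]:=\{a,\dots,b\}$. The \emph{quotient} of a partition of $V(G)$ has one vertex for each part, and two parts are adjacent when an edge of $G$ joins them. We allow empty parts, since they can be discarded. A \emph{balanced separator} of an $n$-vertex graph is a set of vertices whose deletion leaves no component with more than $2n/3$ vertices. A class is \emph{hereditary} if it contains all induced subgraphs of its members.

\subsection{Trees and Tree-Decompositions}

A \emph{tree-decomposition} of $G$ is a family of \emph{bags} $(W_x\subseteq V(G)\colon x\in V(T))$, indexed by the nodes of a tree $T$, with two properties. For each vertex $v$, the nodes whose bags contain $v$ form a non-empty subtree $T_v$. For each edge $uv$, the subtrees $T_u$ and $T_v$ share a node. The \emph{width} is the largest bag size minus one, and the \emph{treewidth} $\tw(G)$ is the least possible width.

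We use two standard facts~\cite{RS}. First, pairwise intersecting subtrees of a tree have a common node. Second, for any non-negative vertex weights, every tree-decomposition has a bag whose deletion leaves each component with at most half of the total weight. We also need the following folklore lemma. A rooted tree is \emph{binary} if each node has at most two children.

\begin{lem}\label{TreeSplit}
Let $T$ be a rooted binary tree whose nodes have non-negative weights, each at most $a$, with total at most $n$. For every real $w>0$, there is a set $D$ of at most $n/w$ edges such that every component of $T-D$ has weight less than $2w+a$.
\end{lem}

\begin{proof}
While some non-root node has a subtree of weight at least $w$, choose a lowest such node, add the edge above it to $D$, and discard its subtree. This happens at most $n/w$ times. Each discarded subtree, and also the final tree, consists of one node together with at most two subtrees of weight less than $w$.
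\end{proof}

\section{Layered Treewidth and Frames}

In this section we prove Theorem~\ref{TradeOff}. We start with an overview.

Take one copy of the decomposition tree for each layer, and break each copy into subtrees, called bricks, that each account for $O(w)$ vertices of that layer. Every break costs at most $k$ deleted vertices. The bricks would serve as parts, except that their contact graph may contain a large wall. Our task is to reduce its treewidth to $7$, using a number of further breaks that is linear in the number already made.

A node of the tree gives a separation that runs across the layers. Breaking all the bricks along it is too expensive to repeat, since the same brick may be broken many times. We avoid this by changing the tree. Once a brick has been broken, we `unzip' the tree along it, so that later separations stop at this brick instead of crossing it. Each separation then has only two unbroken bricks, one at each end, and a potential function pays for the others.

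Stopping cuts at objects that have already been cut is familiar from binary space partitions in the plane~\cite{PY}. Unzipping makes this possible without any planar structure. We keep the boundary of each subproblem small by the usual device of splitting it evenly~\cite{RS}.

\subsection{Frames}

In this section, an \emph{interval} is a set $[a,b]$ with $a<b$. Its \emph{ends} are $a$ and $b$, and its other elements are \emph{interior}. A \emph{frame} $\FF$ consists of a tree $S$, an interval $I(z)$ for each node and each edge $z$ of $S$, and a finite set of \emph{bricks}. Each brick $B$ has an integer \emph{row} $r(B)$ and a non-empty subtree $S_B$ of $S$. We say that $B$ \emph{contains} the nodes and edges of $S_B$. We require the following:
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{F1} $I(e)\subseteq I(x)$ whenever the edge $e$ is incident with the node $x$;
\item\label{F2} for each node $x$ and integer $g$, at most three edges $e$ incident with $x$ satisfy $\{g,g+1\}\subseteq I(e)$;
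\item\label{F3} $r(B)\in I(z)$ whenever the brick $B$ contains the node or edge $z$; and
\item\label{F4} for each node $x$ and each $r\in I(x)$, exactly one brick in row $r$ contains $x$.
\end{enumerate}

A pair $(x,r)$ as in \ref{F4} is a \emph{cell}, and the corresponding brick \emph{covers} it. The \emph{contact graph} $\Gamma(\FF)$ has the bricks as its vertices. Two bricks are adjacent if their rows differ by $1$ and they contain a common node. The \emph{size} of $\FF$ is $\sum_{x\in V(S)}(|I(x)|-1)$.

A \emph{joint} is a pair $(e,r)$ where $e\in E(S)$ and $r$ is interior to $I(e)$. This joint is \emph{in row $r$}, and it is \emph{at} both end-nodes of $e$. It is \emph{closed} if some brick $B$ in row $r$ contains $e$, and \emph{open} otherwise. To \emph{cut} a closed joint is to replace $B$ by two bricks in row $r$, whose subtrees are the components of $S_B-e$. The result is a frame in which this joint is open. We write $\FF-K$ for the frame obtained by cutting every joint in a set $K$ of closed joints.

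For a brick $B$, let $o(B)$ be the number of open joints in row $r(B)$ that are at a node of $S_B$. Define
$$\phi(B):=\max\{o(B)-1,0\}\qquad\text{and}\qquad\Phi(\FF):=\sum_B\phi(B).$$

A frame $\FF$ is \emph{good} if, for every set $M$ of at most three cells, there is a set $K$ of at most $2\Phi(\FF)$ closed joints with the following property: $\Gamma(\FF-K)$ has a tree-decomposition of width at most $7$ in which one bag contains all the bricks that cover cells of $M$. We will show that every frame is good.

\subsection{Unzipping}

A closed joint $(e,r)$ is \emph{loose} if, for some end-node $x$ of $e$, it is the only joint in row $r$ at $x$.

\begin{lem}\label{Unzip}
Suppose that a frame $\FF$ has a loose joint. Then there is a frame $\FF'$, of the same size and with fewer joints, such that $\FF$ is good whenever $\FF'$ is good.
\end{lem}

\begin{proof}
Let $e=xy$, and let $(e,r)$ be a closed joint that is the only joint in row $r$ at $x$. Replace $x$ by two nodes $x^-$ and $x^+$, and replace $e$ by the edges $e^-:=x^-y$ and $e^+:=x^+y$. For $z\in\{x,e\}$, set
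$$I(z^-):=\{i\in I(z)\colon i\leq r\}\qquad\text{and}\qquad I(z^+):=\{i\in I(z)\colon i\geq r\}.$$
These are intervals, since $r$ is interior to $I(e)$ and hence to $I(x)$. Let $f\neq e$ be an edge incident with $x$. As $r$ is not interior to $I(f)$, this interval lies in exactly one of $I(x^-)$ and $I(x^+)$. Attach $f$ to the corresponding node. The result is a tree.

Now consider a brick $B$ that contains $x$. If $r(B)<r$, then by \ref{F3} every edge $f\neq e$ of $S_B$ at $x$ has been attached to $x^-$. In $S_B$, replace $x$ by $x^-$, and replace $e$ by $e^-$ if it is present. Treat the case $r(B)>r$ symmetrically. If $r(B)=r$, then $B$ contains $e$, and we replace $x$ and $e$ by all of $x^-,x^+,e^-,e^+$. The resulting subgraph is connected through $y$. All other bricks are unchanged.

This defines $\FF'$. Conditions \ref{F1}, \ref{F3}, and \ref{F4} hold by construction. Condition \ref{F2} holds because each pair $\{g,g+1\}\subseteq I(e)$ lies in exactly one of $I(e^-)$ and $I(e^+)$. Likewise, each pair $\{g,g+1\}\subseteq I(x)$ lies in exactly one of $I(x^-)$ and $I(x^+)$. So the size and the contact graph are unchanged.

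The joints of $\FF'$ correspond bijectively to the joints of $\FF$ other than $(e,r)$. This correspondence preserves whether a joint is open, and it preserves each value $o(B)$. Thus $\FF'$ has fewer joints, and $\Phi(\FF')=\Phi(\FF)$.

Suppose that $\FF'$ is good, and let $M$ be a set of at most three cells of $\FF$. Replace each $(x,i)\in M$ by $(x^-,i)$ if $i\leq r$, and by $(x^+,i)$ otherwise. Let $K$ be the set of joints that the goodness of $\FF'$ provides for these cells, and view $K$ as a set of closed joints of $\FF$. The joint $(e,r)$ is still loose in $\FF-K$, and applying the above construction to $\FF-K$ gives $\FF'-K$. So these two frames have the same contact graph, and corresponding cells are covered by corresponding bricks. Hence $\FF$ is good.
\end{proof}

\subsection{Cutting a Frame}

The next lemma is the core of the proof.

\begin{lem}\label{Good}
Every frame is good.
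\end{lem}

\begin{proof}
We use induction on the size of $\FF$ and, subject to that, on the number of joints. By Lemma~\ref{Unzip}, we may assume that $\FF$ has no loose joint.

Let $M$ be a set of at most three cells. Choose a node $x$ such that, for each component of $S-x$, at most one cell of $M$ has its node in that component. If $|M|=3$, the median of the three nodes works. If $1\leq|M|\leq2$, take the node of a cell in $M$. If $M$ is empty, take any node.

Let $E_x$ be the set of edges incident with $x$, which may be empty. Consider $e=xy\in E_x$, and write $I(e)=[a_e,b_e]$. Let $S^e$ be the component of $S-x$ containing $y$. Let $\FF^e$ be the frame on $S^e$ that keeps the same intervals, and whose bricks are the non-empty intersections of the bricks of $\FF$ with $S^e$. It has smaller size than $\FF$. Let $M^e$ consist of $(y,a_e)$, $(y,b_e)$, and the cell of $M$ in $S^e$ if there is one.

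By induction, there is a set $K^e$ of at most $2\Phi(\FF^e)$ closed joints of $\FF^e$, and a tree-decomposition $\mathcal D^e$ of $\Gamma(\FF^e-K^e)$ with width at most $7$, in which some bag $R^e$ contains the bricks covering $M^e$. Let $K^x$ be the set of all closed joints at $x$, and put
$$K:=K^x\cup\bigcup_{e\in E_x}K^e.$$

We first show that $|K|\leq2\Phi(\FF)$. For a brick $B$ of $\FF$, let $B^e$ be its intersection with $S^e$, viewed as a brick of $\FF^e$. If this intersection is empty, set $o(B^e)=\phi(B^e)=0$. Let $j(B)$ be the number of joints $(e,r(B))\in K^x$ such that $B$ contains $e$. Then $|K^x|=\sum_Bj(B)$, so it suffices to prove that every brick $B$ satisfies
\begin{equation}\label{Potential}
j(B)+2\sum_{e\in E_x}\phi(B^e)\leq2\phi(B).
\end{equation}
We have $\sum_eo(B^e)\leq o(B)$, which gives \eqref{Potential} when $j(B)=0$.

Now suppose that $j:=j(B)\geq1$, so $B$ contains $x$. Let $r:=r(B)$, and let $i$ be the number of open joints in row $r$ at $x$. Then $o(B)=i+\sum_eo(B^e)$. Since no joint is loose, $i+j\geq2$.

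Consider a closed joint $(e,r)$ at $x$. As it is not loose, there is another joint in row $r$ at the other end-node of $e$. If that joint is closed, follow its edge and repeat. This traces a path in $S_B$ leading away from $x$, so we eventually find an open joint of $\FF^e$ at a node of $B^e$. Thus $o(B^e)\geq1$ for at least $j$ edges $e\in E_x$. It follows that $o(B)\geq i+j\geq 2$ and
$$\sum_{e\in E_x}\phi(B^e)\leq o(B)-i-j=\phi(B)-(i+j-1).$$
Since $i+j\geq2$, we have $2(i+j-1)\geq i+j\geq j$. This proves \eqref{Potential}.

It remains to construct a tree-decomposition of $\Gamma:=\Gamma(\FF-K)$. From here on, bricks are those of $\FF-K$. The bricks of $\FF^e-K^e$ are precisely their non-empty intersections with $S^e$. So we may regard the bags of $\mathcal D^e$ as sets of vertices of $\Gamma$.

For $r\in I(x)$, let $v_r$ be the brick covering $(x,r)$. Let $U$ be the set of bricks covering cells of $M$. For each $g$ with $\{g,g+1\}\subseteq I(x)$, define
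$$X_g:=\{v_g,v_{g+1}\}\cup\{v_{a_e}\colon e\in E_x,\ a_e\leq g<b_e\}\cup U.$$
By \ref{F2}, $|X_g|\leq2+3+3=8$. Arrange these bags along a path in increasing order of $g$. Each brick that appears on this path does so in consecutive bags. For each $e\in E_x$, attach $\mathcal D^e$ by making $R^e$ adjacent to $X_{b_e-1}$. Note that $X_{b_e-1}$ contains $v_{a_e}$, $v_{b_e}$, and all of $U$.

Every brick lies in some bag. Two adjacent bricks share either the node $x$ or a node of some $S^e$, so they lie together in some $X_g$ or in a bag of $\mathcal D^e$.

Finally, let $B$ be a brick that appears both in $\mathcal D^e$ and in a bag outside $\mathcal D^e$. We must show that $B\in R^e\cap X_{b_e-1}$. If $S_B\subseteq S^e$, then $B\in U$ and $B$ covers the cell of $M$ in $S^e$, so this holds. Otherwise $B$ contains $e$. Every joint at $x$ is open in $\FF-K$, so $r(B)$ is not interior to $I(e)$. By \ref{F3}, $r(B)\in\{a_e,b_e\}$. Thus $B$ is $v_{a_e}$ or $v_{b_e}$, and it covers a cell of $M^e$. Again $B\in R^e\cap X_{b_e-1}$.

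Hence we have a tree-decomposition of $\Gamma$ with width at most $7$, and every bag $X_g$ contains $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{TradeOff}}

\begin{proof}
Let $(L_1,\dots,L_h)$ be a layering of $G$, and let $(W_x\colon x\in V(T))$ be a tree-decomposition with $|W_x\cap L_r|\leq k$ for all $x$ and $r$. For each vertex $v$, add a new leaf with bag $\{v\}$ adjacent to a node of $T_v$, and call it the \emph{home} of $v$. By replacing nodes of large degree with paths of identical bags, we may assume that $T$ has maximum degree at most $3$. Root $T$ at a leaf, so that it is binary.

For $r\in[1,h]$, give weight $1$ to the homes of the vertices in $L_r$, and weight $0$ to all other nodes. Lemma~\ref{TreeSplit} gives a set $D_r$ of at most $|L_r|/w$ edges such that each component of $T-D_r$ contains fewer than $2w+1\leq3w$ of these homes. Let $D_0=D_{h+1}=\varnothing$.

Define a frame $\FF$ on $T$ as follows. Every node and every edge has interval $[0,h+1]$, and the bricks in row $r$ are the components of $T-D_r$. Condition \ref{F2} holds because $T$ has maximum degree at most $3$. If $D_r$ is empty, then row $r$ contributes nothing to $\Phi(\FF)$. Otherwise its $|D_r|+1$ bricks all have $o(B)\geq1$, and these values sum to $2|D_r|$, so the row contributes $|D_r|-1$. Therefore $\Phi(\FF)\leq\sum_r|D_r|\leq n/w$.

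By Lemma~\ref{Good}, there is a set $K$ of at most $2n/w$ closed joints with $\tw(\Gamma(\FF-K))\leq7$. Let $D'_r:=D_r\cup\{e\colon(e,r)\in K\}$, and define
$$Z:=\bigcup_{r=1}^h\ \bigcup_{xy\in D'_r}(W_x\cap W_y\cap L_r).$$
Then $|Z|\leq k\sum_r|D'_r|\leq3kn/w$.

If $v\in L_r\setminus Z$, then $T_v$ has no edge in $D'_r$. So $T_v$ lies within a single brick of $\FF-K$ in row $r$, and we assign $v$ to this brick. A brick contains the homes of all the vertices assigned to it, so it receives at most $3w$ vertices.

Let $uv$ be an edge of $G-Z$. Then $T_u$ and $T_v$ share a node. If $u$ and $v$ are in the same layer, then they are assigned to the same brick. Otherwise they are in consecutive layers, and their bricks are adjacent in $\Gamma(\FF-K)$. So the assignment is a $(7,3w)$-partition of $G-Z$.
\end{proof}

\section{Low-Density Intersection Graphs}

In this section we prove Theorem~\ref{MainDensity}. We split space recursively by axis-parallel hyperplanes, and make no attempt to balance the number of objects on the two sides. This lets us keep parallel hyperplanes far apart. As a result, an object cut by an earlier hyperplane can reach a later box only if the hyperplane bounds that box or the object is large.

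Fix a family of $n$ objects in $\RR^d$ with density at most $\rho$, where $d\geq2$. We may assume that $\rho\leq n$. Let $w:=\rho^{1/d}n^{1-1/d}$.

\subsection{Splitting a Box}

A \emph{box} is a product of $d$ closed real intervals of positive length. Let $s(Q)$ be the length of a longest side of a box $Q$. For $0<\tau\leq1$, the box $Q$ is covered by $\lceil1/\tau\rceil^d$ cubes of side $\tau s(Q)$. Hence
\begin{equation}\label{Large}
\text{$Q$ meets at most $\rho\lceil1/\tau\rceil^d$ objects of diameter at least $\tau s(Q)$.}
\end{equation}
The next lemma is the averaging argument behind the geometric separator theorems of~\cite{SW,HQ}.

\begin{lem}\label{Hyperplane}
For every box $Q$, there is a hyperplane $H_Q$ that is perpendicular to a longest side of $Q$, crosses the middle third of that side, and meets at most $12w$ of the objects contained in $Q$.
\end{lem}

\begin{proof}
Choose the position of the hyperplane uniformly in the middle third. It meets an object $X\subseteq Q$ with probability at most $3\diam(X)/s(Q)$. Let $\tau_0:=2(\rho/n)^{1/d}$. By \eqref{Large},
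$$\sum_{X\subseteq Q}\frac{\diam(X)}{s(Q)}\leq\int_0^1\min\{n,\rho(2/\tau)^d\}\,d\tau\leq n\tau_0+\frac{n\tau_0}{d-1}\leq4w.$$
So the expected number of objects met is at most $12w$.
\end{proof}

\subsection{Proof of Theorem~\ref{MainDensity}}

\begin{proof}
Start with a box that contains every object. Split each box $Q$ along $H_Q$ into two child boxes, and stop once $s(Q)$ is smaller than the diameter of every object. The longest side shrinks by a factor of at least $3/2$ every $d$ generations, so we obtain a finite binary tree $T$ of boxes.

Assign each object $X$ to a box as follows. Start at the root. If $X$ meets the hyperplane of the current box, assign it to that box. Otherwise, since $X$ is connected, it lies in exactly one child, and we move there. No object fits in a leaf, so every object is assigned. By Lemma~\ref{Hyperplane}, each box receives at most $12w$ objects. An object assigned to $A$ lies in $A$ and misses the hyperplanes of the proper ancestors of $A$. It is therefore disjoint from every box that is incomparable with $A$ in $T$.

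Weight each box by the number of objects assigned to it. By Lemma~\ref{TreeSplit}, there is a set $D$ of at most $n/w$ edges such that each component of $T-D$ has weight less than $14w$. Contracting these components gives a rooted tree $T'$. For $Y\in V(T')$, let $Q_Y$ be the highest box in $Y$.

Let $Z$ be the set of objects $X$ such that, for some non-root $Y\in V(T')$, the object $X$ meets $Q_Y$ and $\diam(X)\geq s(Q_Y)/3$. By \eqref{Large}, and since $\rho\leq n$ and $d\geq2$,
$$|Z|\leq3^d\rho n/w\leq3^dw.$$
Let $P_Y$ be the set of objects outside $Z$ that are assigned to boxes in $Y$. These sets, together with $Z$, partition the objects into parts of size at most $\max\{14,3^d\}w\leq2\cdot3^dw$.

For $Y\in V(T')$, form a bag consisting of $Z$, the part $P_Y$, and each part $P_{Y'}$ such that $Y'$ is a proper ancestor of $Y$ and some object in $P_{Y'}$ meets $Q_Y$. The boxes along a root path are nested, so the bags containing a given part form a subtree of $T'$. If objects in two distinct parts $P_Y$ and $P_{Y'}$ intersect, then their boxes are comparable. Say $Y'$ is an ancestor of $Y$. Every object of $P_Y$ lies in $Q_Y$, so the bag of $Y$ contains both parts. Thus we have a tree-decomposition of the quotient.

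It remains to bound the bag of $Y$. Write $Q:=Q_Y$. Suppose that $X\in P_{Y'}$ meets $Q$, where $Y'$ is a proper ancestor of $Y$. Then $X$ is assigned to a proper ancestor $A$ of $Q$. Say that $H_A$ has equation $x_i=c$ and, by symmetry, that $Q$ lies in the half-space $x_i\geq c$.

Assume that $H_A$ contains no facet of $Q$. Then some box $R$ strictly between $A$ and $Q$ in $T$ was split in direction $i$, with $Q$ on the upper side. So $Q$ is at distance at least $s(R)/3\geq s(Q)/3$ from $H_A$. Since $X$ meets both $H_A$ and $Q$, we get $X\in Z$, a contradiction.

Hence $H_A$ contains a facet of $Q$. Distinct ancestors of $Q$ have distinct hyperplanes, so there are at most $2d$ choices for $A$, and $A$ determines $Y'$. Each bag therefore has at most $2d+2$ parts, as required.
\end{proof}

\section{String Graphs}

In this section we prove Theorem~\ref{MainString}.

\subsection{The Lower Bound}

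We overlay $t+2$ grids of segments at very different scales. We show that, if the parts are small, then some point lies on $t+2$ segments from distinct parts.

\begin{proof}[Proof of Theorem~\ref{MainString}(ii)]
Let $q\geq2$ be an integer. Define
$$s_i:=q^{2^{t+1}-2^i}\quad(i\in[0,t+1]),\qquad N:=s_0,\qquad w:=q^{2^{t+1}}.$$
Then $s_{t+1}=1$ and $w=qN=N^{2\gamma_t}$. For $i\in[0,t]$, the number $s_{i+1}$ divides $s_i$, and $s_i^2/s_{i+1}=w$.

For each $i\in[0,t+1]$, partition the point set $[1,N]^2$ into aligned blocks of $s_i\times s_i$ points, called \emph{$i$-blocks}. For each row and each column of each $i$-block, take the segment that spans its $s_i$ points, extended by $\frac13$ at both ends. Let $G$ be the intersection graph of all these segments. Two segments intersect exactly when they share a point of $[1,N]^2$, and each such point lies on $2(t+2)$ segments. So the number $m$ of edges satisfies
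\begin{equation}\label{Edges}
N^2\leq m\leq2(t+2)^2N^2.
\end{equation}

Consider a $(t,p)$-partition of $G$. It gives a tree-decomposition of $G$ in which each bag is a union of at most $t+1$ parts.

Let $Q$ be a block. Each of its horizontal segments is adjacent to each of its vertical segments. We claim that some bag contains one of these two families. If the subtrees of the horizontal segments pairwise intersect, then they have a common node. Otherwise two of them are disjoint, and the subtree of every vertical segment contains the path between those two. This proves the claim. Let $A(Q)$ be such a family, and let $U(Q)$ be the union of the parts that meet $A(Q)$. Then $|U(Q)|\leq(t+1)p$.

For $z\in[1,N]^2$, let $Q_i(z)$ be the $i$-block containing $z$, and let $a_i(z)$ be the segment of $A(Q_i(z))$ through $z$. The segments $a_0(z),\dots,a_{t+1}(z)$ form a clique. The quotient has no clique of size $t+2$, so two of them lie in the same part. Thus there are $i<j$ with $a_j(z)\in U(Q_i(z))$. Say that $z$ is \emph{$i$-bad} in this case.

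Fix $i\in[0,t]$ and an $i$-block $Q$. Every $i$-bad point of $Q$ lies on a segment of $U(Q)$ that contains at most $s_{i+1}$ points of $[1,N]^2$. So the proportion of $i$-bad points in $Q$ is at most $(t+1)p\,s_{i+1}/s_i^2=(t+1)p/w$. Every point is $i$-bad for some $i\in[0,t]$, so $(t+1)^2p/w\geq1$. By \eqref{Edges} and since $\gamma_t\leq1$,
$$p\geq\frac{w}{(t+1)^2}=\frac{N^{2\gamma_t}}{(t+1)^2}\geq\frac{m^{\gamma_t}}{2(t+2)^4}.$$
Letting $q$ grow gives infinitely many values of $m$.
\end{proof}

Taking $q=(t+2)^4$ in this construction gives $p\geq qN/(t+1)^2\geq(t+2)\sqrt{m/2}$, while $\log_2\log_2m=(1+o(1))t$ as $t\to\infty$. So parts of size $O(\sqrt m)$ require treewidth at least $(1-o(1))\log_2\log_2m$ for these graphs.

\subsection{The Upper Bound}

We follow the method of Dvo\v{r}\'ak and Wood~\cite{DW}, counting edges in place of vertices. Dvo\v{r}\'ak and Norin~\cite{DN} proved that if every subgraph of a graph has a balanced separator of size at most $a$, then the graph has treewidth $O(a)$. String graphs form a hereditary class, so Theorem~\ref{StringSep} gives a constant $c\geq1$ such that every string graph with $m\geq1$ edges has a tree-decomposition with bags of size at most $c\sqrt m$.

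\begin{lem}\label{Division}
For all real $m,r\geq1$, every string graph with at most $m$ edges has a set of at most $5cm/\sqrt r$ vertices whose deletion leaves each component with at most $r$ edges.
\end{lem}

\begin{proof}
Suppose that a component has $m'>r$ edges. Weighting its vertices by degree, we find at most $c\sqrt{m'}$ vertices whose deletion splits it into components with at most $m'/2$ edges each. Repeat this as long as possible.

For each integer $i\geq0$, the components that are split and satisfy $2^ir<m'\leq2^{i+1}r$ are pairwise disjoint. So there are at most $m/(2^ir)$ of them. The number of deleted vertices is therefore at most
\[\sum_{i\geq0}\frac{m}{2^ir}\cdot c\sqrt{2^{i+1}r}\leq\frac{5cm}{\sqrt r}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainString}(i)]
Let $w:=m^{\gamma_t}$ and $m_i:=w^2(m/w^2)^{2^i}$ for $i\in[0,t]$. Then $m=m_0\geq\dots\geq m_t=w$ and $m_{i-1}/\sqrt{m_i}=w$.

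We proceed in $t$ rounds. Before round $i$, every remaining component has at most $m_{i-1}$ edges. Apply Lemma~\ref{Division} to each of them with $r=m_i$, and make each deleted set a part. These parts have size at most $5cw$. After round $t$, each remaining component has at most $w+1$ vertices, and we make it a part.

The parts form a rooted forest with at most $t+1$ levels, and any two adjacent parts lie on a common root path. Using root paths as bags shows that the quotient has treewidth at most $t$. So the result holds with $C:=5c$.
\end{proof}

\section{Conclusion and Open Problems}

Case (d) of the list of Dvo\v{r}\'ak and Wood is not covered by our results. A related question is whether the failure for string graphs disappears in the sparse setting, since our construction relies on large complete bipartite subgraphs.

\begin{ques}
For fixed $s\in\NN$, does every $n$-vertex string graph with no $K_{s,s}$ subgraph have an $(O(1),O(\sqrt n))$-partition?
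\end{ques}

We also do not know the best treewidth bounds in Theorems~\ref{MainLayered} and~\ref{MainDensity}. For planar graphs, treewidth $2$ suffices~\cite{Distel}.

\begin{ques}
What is the least $t$ such that every $n$-vertex graph with layered treewidth $k$ has a $(t,O_k(\sqrt n))$-partition? Can the bound $2d+1$ in Theorem~\ref{MainDensity} be replaced by an absolute constant?
\end{ques}

\end{document}
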